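# Languages from Replicated Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** CCS with replication can simulate Turing machines, but the standard simulation makes guesses, and a wrong guess destroys the possibility of terminating. Aranda, Di Giusto, Nielsen and Valencia studied the processes in which no internal step has this effect, and proposed that their languages are context-sensitive. We show that this is false. Over a one-letter alphabet, these processes generate exactly the recursively enumerable languages. If divergence is forbidden altogether, they generate exactly the one-letter languages that are provably recursive in Peano arithmetic. Over any alphabet, the same two classes are obtained by taking intersections of two generated languages.

## 1. Introduction

Infinite behaviour can be added to a process calculus by recursion or by replication. In the π-calculus the two are interchangeable. In CCS they are not, and the calculus with replication, CCS$_!$, lies on the border of decidability. Busi, Gabbrielli and Zavattaro [BGZ09] proved that it is decidable whether a CCS$_!$ process has an infinite computation, and undecidable whether it has a terminating one.

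Their undecidability proof encodes counter machines. A process cannot test a counter for zero, so it guesses the outcome. After a wrong guess it can no longer terminate, and hence the terminating computations are the correct ones.

It is natural to ask how much expressiveness depends on such irreparable guesses. Aranda, Di Giusto, Nielsen and Valencia [ADNV07] call a process *termination-preserving* if no internal step takes it from a state that can terminate to one that cannot. They compare the languages of these processes with the Chomsky hierarchy. All regular languages are obtained, and so are some languages that are not context-free, whereas some context-free languages are not obtained.

The upper bound they propose is that *every language generated by a termination-preserving process is context-sensitive*. This bound is announced in [ADNV07]; as we recall it, the later account [DiG09] states it as a conjecture. We know of no earlier counterexample, nor of an exact description of the class for any alphabet.

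We refute the bound and determine the expressiveness on one-letter alphabets. There are two main results.

1. A recursively enumerable language $L\subseteq\Sigma^*$ that contains $\Sigma^n$ for infinitely many $n$ is generated by a termination-preserving process. Consequently, *every* recursively enumerable one-letter language is so generated.
2. If $L$ is also provably recursive in Peano arithmetic, the process can be chosen to have no infinite sequence of internal steps. Conversely, the language of every process without such sequences is provably recursive.

The processes in these theorems use no choice operator and replicate only inputs. They can terminate from *every* reachable state. The refutation is therefore unaffected by adding choice to the calculus, or by requiring visible steps to preserve termination too.

The idea is to make wrong guesses reparable. As in [BGZ09], a wrong guess leaves some processes behind in an abandoned scope. Here these processes become tokens. A token prevents one attempt to terminate, restarts the computation, and disappears. The number of actions performed so far survives all errors and restarts.

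Restarting a faulty counter simulation is also used for chemical reaction networks [CDS14], in a probabilistic setting. For the second result we compute Hardy functions on data that may be lost. This technique comes from lower bounds for well-structured systems [Sch10], and has been applied to nested counters and depth-bounded processes [DT16, Bal22].

*Structure of the paper.* Section 2 fixes the definitions and recalls the results we use. Section 3 introduces an intermediate machine model and its encoding. Section 4 treats termination-preserving processes, and Section 5 those that are also divergence-free. Section 6 concludes. Two proofs are deferred to the appendices.

## 2. Background

### 2.1. CCS with replication

An action $\mu$ is a name $a$, a co-name $\bar a$, or the silent action $\tau$. Processes are given by

$$P ::= 0 \;\mid\; \mu.P \;\mid\; P\,|\,P \;\mid\; (\nu a)P \;\mid\; {!P}.$$

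We omit trailing occurrences of $0$. Prefix, parallel composition and restriction have their usual transition rules. For replication we take

$$\frac{P\xrightarrow{\mu}P'}{!P\xrightarrow{\mu}P'\,|\,!P}
\qquad\qquad
\frac{P\xrightarrow{a}P'\qquad P\xrightarrow{\bar a}P''}{!P\xrightarrow{\tau}P'\,|\,P''\,|\,!P}.$$

These rules are finitely branching. Up to strong bisimilarity, they agree with the rule that unfolds $!P$ to $P\,|\,!P$ [SW01, BGZ09].

We write $P\overset{w}{\Longrightarrow}Q$ if some finite sequence of transitions from $P$ to $Q$ has $w$ as its sequence of visible actions. In this case $Q$ is *reachable* from $P$. A process is *stable* if it has no transition at all. A run is *maximal* if it is infinite or ends in a stable process.

**Definition 2.1 (language, termination, divergence).** The *language* of $P$ is

$$L(P)=\{w \mid P\overset{w}{\Longrightarrow}Q \text{ for some stable } Q\}.$$

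We say that $P$ *can terminate* if $L(P)\neq\emptyset$. Moreover, $P$ is:

1. *termination-preserving* if, whenever $Q$ is reachable from $P$, $Q\xrightarrow{\tau}R$, and $Q$ can terminate, then $R$ can terminate;
2. *resilient* if every process reachable from $P$ can terminate;
3. *divergence-free* if no process reachable from $P$ has an infinite sequence of $\tau$-transitions.

A resilient process is termination-preserving. All these notions are invariant under strong bisimilarity, and $L(P)$ is always recursively enumerable. Throughout, $\Sigma$ is a finite non-empty set of names.

### 2.2. Provably recursive languages

A language is *provably recursive* if it is decided by a program that Peano arithmetic (PA) proves to halt on all inputs. Every primitive recursive language is provably recursive. We take deterministic counter machines [Min67] as programs.

For $0<\alpha<\varepsilon_0$ in Cantor normal form, and $\lambda$ a limit ordinal, set

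$$(\gamma+1)[n]=\gamma,\qquad
(\gamma+\omega^{\delta+1})[n]=\gamma+\omega^\delta\cdot(n+1),\qquad
(\gamma+\omega^\lambda)[n]=\gamma+\omega^{\lambda[n]}.$$

The *Hardy functions* are defined by

$$H_0(n)=n,\qquad H_{\alpha+1}(n)=H_\alpha(n+1),\qquad H_\lambda(n)=H_{\lambda[n]}(n).$$

The following classical results are needed only in Section 5.

**Theorem 2.2 (see [BW87]).** If a computable function $t:\mathbb N\to\mathbb N$ is provably total in PA, then there are $\alpha<\varepsilon_0$ and $c\in\mathbb N$ such that $t(n)\le H_\alpha(n)+c$ for all $n$.

**Theorem 2.3 (see [Sim09, III.7, IX.1, X.3]).** The theory $\mathsf{ACA}_0$ proves König's lemma for finitely branching trees. It also proves Higman's lemma: the finite sequences over a countable well-quasi-order are well-quasi-ordered by embedding. Every arithmetical sentence provable in $\mathsf{ACA}_0$ is provable in PA.

## 3. Audited machines and their encoding

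### 3.1. The machines

A register of our machines holds a finite unordered rooted tree with one distinguished node, the *cursor*. Section 4 uses registers only as counters; deeper trees are needed in Section 5. Each register $X$ also has a number $j_X$, its *debt*, which records losses of data.

**Definition 3.1 (audited machine).** An audited machine has finitely many registers, a depth bound $d$, and a finite set of states. The states include an initial state $q_0$, an *audit state* $h$, and a *repair state* $r_X$ for each register $X$. Each state other than $h$ carries one of the following instructions.

- **$a;\ q'$.** Perform the visible action $a\in\Sigma$ and go to $q'$.
- **$q'$ or $q''$.** Go to either state.
- **new $X;\ q'$.** Add a child to the cursor of $X$, move the cursor to that child, and go to $q'$.
- **up $X;\ q'$.** Move the cursor to its parent and go to $q'$.
- **next $X;\ q'$ else $q''$.** Either move the cursor to one of its children and go to $q'$, or *discard* the cursor node and go to $q''$. Discarding adds the number of children of the node to $j_X$, deletes the node with its descendants, and moves the cursor to the parent.

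In state $h$, the machine may choose any $X$ with $j_X>0$, decrement $j_X$, and go to $r_X$. Only the first kind of instruction is visible.

Initially every tree consists of its root and every debt is $0$. We require that no reachable configuration executes new at depth $d$, or up or next at a root.

A configuration is *final* if its state is $h$ and all debts are $0$. Discarding is allowed whether or not the node has children, so the final configurations are the only reachable ones without a successor.

The language $L(M)$ consists of the visible words of the runs from the initial configuration to a final one. Resilience and divergence-freedom are defined as for processes. A step or run is *exact* if it increases no debt.

### 3.2. The encoding

We first need a substitute for choice. For distinct names $x_1,\dots,x_k$ and a fresh name $b$, define

$$\bigoplus_{i=1}^k x_i.P_i \;=\;
(\nu b)\Big(\bar b\;\Big|\;\prod_{i=1}^k x_i.\,b.\,\bar x_1.\cdots.\bar x_{i-1}.\,\bar x_{i+1}.\cdots.\bar x_k.\,P_i\Big).$$

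The name $b$ is a lock, as in the choice encodings of [NP00]. The selected branch takes the lock and then triggers the other branches, which block on $b$. We use this construct only when there is no other active input on the $x_i$, and at most one active output on them.

States are used as names. For each register $X$ and each level $0\le i\le d$, take further distinct names $\tilde n_i=m_i,u_i,v_i,w_i,z_i$. None of these names or states belongs to $\Sigma$. Let $Q_X$ be the set of states whose instruction acts on $X$. By downward induction on $i$, define

$$G_i=\bigoplus_{q\in Q_X}q.B_{i,q},\qquad\qquad K_i={!m_i.G_i}\;|\;u_i.\bar z_i,$$

where $B_{i,q}$ depends on the instruction at $q$:

$$
\begin{array}{ll}
\text{new } X;\ q' : & (\nu\tilde n_{i+1})\,(K_{i+1}\,|\,G_{i+1}\,|\,\overline{q'})\\[3pt]
\text{up } X;\ q' : & S_i\;|\;\bar m_{i-1}.\overline{q'}\\[3pt]
\text{next } X;\ q' \text{ else } q'' : &
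\bar u_i.\big(\,v_i.\bar w_i.w_i.\overline{q'}\;\oplus\;z_i.(D_i\,|\,\bar m_{i-1}.\overline{q''})\,\big)
\end{array}
$$

with

$$S_i=u_{i-1}.\bar v_{i-1}.w_{i-1}.\bar m_i.\bar w_{i-1},\qquad\qquad
D_i=\bar u_i\;|\;{!v_i.(\bar u_i\,|\,h.\bar r_X)}.$$

In the cases excluded by Definition 3.1 we put $B_{i,q}=0$.

Intuitively, every node owns a copy of $K_i$, and the cursor also owns an active $G_i$. A node off the path to the cursor waits, as $S_i$, to be selected by its parent. The process $D_i$ converts each child of a discarded node into a token $h.\bar r_X$.

Let $C$ be the parallel composition of the processes $!q.a.\overline{q'}$, for the visible instructions, and $!q.\overline{q'}\,|\,!q.\overline{q''}$, for the branching instructions. With $\tilde q$ the tuple of all states, the encoding is

$$[\![M]\!]=(\nu\tilde q)\Big(\bar q_0\;\Big|\;C\;\Big|\;\prod_X(\nu\tilde n_0)(K_0\,|\,G_0)\Big).$$

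**Lemma 3.2 (operational correspondence).** There is a relation "represents" between processes and configurations such that $[\![M]\!]$ represents the initial configuration and the following hold whenever $P$ represents a reachable configuration $\kappa$.

1. Each step from $\kappa$ to $\kappa'$ is matched by a run from $P$, with the same visible actions, to a process that represents $\kappa'$.
2. If $\kappa$ is final, every maximal run from $P$ is finite and silent.
3. If $\kappa$ is not final, every maximal run from $P$ has a non-empty finite prefix that matches a step from $\kappa$ as in (1).

The proof is in Appendix A. Apart from the processes $D_i$, the encoding has a single thread of control, and this thread can block only on $h$.

**Theorem 3.3 (correctness of the encoding).** For every audited machine $M$ we have $L([\![M]\!])=L(M)$. If $M$ is resilient, so is $[\![M]\!]$. If $M$ is divergence-free, so is $[\![M]\!]$.

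*Proof.* Clauses (1) and (2) of Lemma 3.2 give $L(M)\subseteq L([\![M]\!])$.

By (2) and (3), a maximal run of $[\![M]\!]$ splits into blocks that match the steps of a run of $M$. Either both runs are infinite, or the run of $M$ ends in a final configuration and the blocks are followed by a finite silent tail. This gives the converse inclusion. It also shows that an infinite, eventually silent run of $[\![M]\!]$ yields such a run of $M$.

Finally, let $M$ be resilient and let $Q$ be reachable from $[\![M]\!]$. Extend a run to $Q$ to a maximal run. If $Q$ lies in the silent tail, it can terminate. Otherwise it reaches the end of its block, which represents a reachable configuration. That process can terminate by resilience of $M$ and clauses (1) and (2). ∎

### 3.3. Counters

A *counter* is a register whose cursor is at depth $1$ and has only leaves as children. Its value is the number of these children. We use two macros.

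- **inc $X$** executes new $X$ and then up $X$.
- **dec $X;\ q'$ else $q''$** executes next $X$. If this selects a child, a second next $X$ discards that leaf and control passes to $q'$. Otherwise new $X$ is executed and control passes to $q''$.

Thus dec either decrements a positive value, or takes the else branch and transfers the whole value to the debt. In an exact run it is the usual instruction "decrement, or jump if zero". An exact execution of dec is always available.

The routine **move $X$ into $Y_1,\dots,Y_k$**, where $X$ is not among the $Y_i$, repeatedly decrements $X$ and increments each $Y_i$, until the else branch is taken. For $k=0$ we write **clear $X$**. Every execution of these routines terminates.

## 4. Termination-preserving processes

**Definition 4.1.** A language $L\subseteq\Sigma^*$ is *ample* if the set $N_L=\{n\mid \Sigma^n\subseteq L\}$ is infinite.

**Theorem 4.2.** Every ample recursively enumerable language is generated by a resilient process.

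The machine first produces a word and tries to verify that it belongs to $L$. An error may destroy its record of the word, but the length remains recoverable. After a failure, the machine therefore extends the word and tries to verify that the new length belongs to $N_L$.

*Proof.* Let $\Sigma=\{a_1,\dots,a_s\}$. Code words by $\#\epsilon=0$ and $\#(wa_i)=s\cdot\#w+i$. The set $N_L$ is recursively enumerable, because each $\Sigma^n$ is finite. Choose deterministic counter machines $V_1$ and $V_2$, on disjoint counters, that accept $\{\#w\mid w\in L\}$ and $N_L$ respectively. Call their input counters $\mathit{code}$ and $\mathit{arg}$.

*The machine.* We use two further counters, $\mathit{len}$ and $\mathit{aux}$, and a scratch counter for updating $\mathit{code}$. The routine **Prepare** is:

> move $\mathit{aux}$ into $\mathit{len}$; clear all counters of $V_2$; move $\mathit{len}$ into $\mathit{aux},\mathit{arg}$.

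The routine **Try $V$** executes $V$ with the macros of Section 3.3. Before each instruction of $V$ it may give up and go to *retry*. It goes to $h$ if $V$ accepts, and to *retry* if $V$ rejects.

The machine $M$ first executes new on every register, and then continues at *read*.

| Label | Code |
|---|---|
| *read* | Either go to *first*, or: choose $i$; perform $a_i$; inc $\mathit{len}$; $\mathit{code}:=s\cdot \mathit{code}+i$; go to *read*. |
| *first* | Prepare; Try $V_1$. |
| *retry* | Perform $a_1$; inc $\mathit{len}$; go to *retry* or to *again*. |
| *again* | Prepare; Try $V_2$. |
| $r_{\mathit{len}}$, $r_{\mathit{aux}}$ | inc $\mathit{len}$; go to *retry*. |
| any other $r_X$ | Go to *retry*. |

The assignment to $\mathit{code}$ consists of two moves through the scratch counter, followed by $i$ increments. It always terminates, and it is correct in exact runs.

*The invariant.* Consider

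$$\ell=\mathit{len}+\mathit{aux}+j_{\mathit{len}}+j_{\mathit{aux}}.$$

Each completed move in Prepare preserves $\ell$, even if it is inexact, because whatever is not moved becomes debt. A step out of $h$ followed by the repair code also preserves $\ell$. Each visible action is followed by an increment of $\mathit{len}$. Hence, in every run:

$$\text{at } \mathit{read},\ \mathit{first},\ \mathit{retry},\ \mathit{again} \text{ and } h,\quad \ell \text{ is the number of visible actions so far.}\tag{$*$}$$

*Soundness.* Take a run with visible word $w$ that ends in a final configuration. Debts decrease only when $h$ is left, and the run then passes through *retry*.

Suppose the run never visits *retry*. Then debts never decrease and are $0$ at the end, so the run is exact. Hence $V_1$ accepts $\#w$, and $w\in L$.

Otherwise, consider the part of the run from its last visit to *retry*. For the same reason, all debts are $0$ throughout this part, and it is exact. By $(*)$, we have $\mathit{len}+\mathit{aux}=|w|$ at *again*. Prepare therefore sets $\mathit{arg}$ to $|w|$ and the other counters of $V_2$ to $0$. Since $V_2$ then accepts, $|w|\in N_L$, and so $w\in L$.

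*Completeness.* For $w\in L$, there is an exact run that performs $w$, goes to *first*, and executes $V_1$ until it accepts. This run ends in a final configuration. Thus $L(M)=L$.

*Resilience.* From every reachable configuration the machine can reach $h$ or *retry*, since moves terminate and Try may give up. From a non-final configuration at $h$, it can reach *retry* with the total debt reduced by one.

Suppose the machine is at *retry* with total debt $J$. Since $N_L$ is infinite, the machine can repeat the loop at *retry* until $\mathit{len}+\mathit{aux}\in N_L$. It can then execute Prepare and Try $V_2$ exactly, and reach $h$ with the same total debt $J$. If $J=0$, this configuration is final. Otherwise the machine returns to *retry* with total debt $J-1$, and we conclude by induction on $J$.

By Theorem 3.3, $[\![M]\!]$ is the required process. ∎

**Corollary 4.3.**

1. A language over one letter is generated by a termination-preserving process if and only if it is recursively enumerable.
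2. A language over $\Sigma$ is recursively enumerable if and only if it is $L(P)\cap L(Q)$ for two termination-preserving processes $P$ and $Q$.

In particular, some termination-preserving process generates an undecidable language, and hence one that is not context-sensitive.

*Proof.* Languages of processes are recursively enumerable, and so are their intersections.

For (1), an infinite one-letter language is ample. A finite non-empty language is generated by a machine without registers that chooses a word, performs it, and goes to $h$. The empty language is generated by a machine that performs $a_1$ forever; its encoding is vacuously termination-preserving.

For (2), let $E$ and $O$ be the sets of words of even and of odd length. Then $L=(L\cup E)\cap(L\cup O)$, and both $L\cup E$ and $L\cup O$ are ample. ∎

## 5. Divergence-free processes

The processes of Section 4 may diverge, since $V_1$ and $V_2$ may run forever. One could hope to recover the context-sensitive bound by excluding divergence. The correct bound is much larger.

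**Theorem 5.1.**

1. If $P$ is divergence-free, then $L(P)$ is provably recursive.
2. Every ample provably recursive language is generated by a resilient, divergence-free process.

Part (1) is proved in Appendix B. For part (2), we make each instruction of $V_1$ and $V_2$ consume a unit of fuel. We then need a routine that terminates whatever errors occur, and that can produce enough fuel when none occurs.

### 5.1. Producing fuel

Give each tree node $t$ the ordinal $o(t)$, defined as the natural sum of the ordinals $\omega^{o(s)}$ over the children $s$ of $t$. A leaf has ordinal $0$, and deleting subtrees never increases $o(t)$. We write $o(X)$ for the ordinal of the cursor of $X$.

*Copying.* Suppose the cursor $t$ of $X$ is not the root and has height at most $k$. Let $\tilde Y$ be a possibly empty list of other registers. The routine $\mathrm{Copy}_k(X;\tilde Y)$ repeatedly executes next $X$, and exits when the else branch is taken. Each time a child is selected, it executes:

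> new on each register of $\tilde Y$; $\mathrm{Copy}_{k-1}(X;\tilde Y)$; up on each register of $\tilde Y$.

For $k=0$ no child can be selected, so the recursion unfolds into finite code. An induction on $k$ gives the following properties.

- Every execution terminates, deletes $t$, and leaves the cursor of $X$ at the parent of $t$.
- The cursors of $\tilde Y$ end where they began. Each receives the forest that was below $t$, possibly with some subtrees deleted.
- There is an exact execution in which the whole forest is copied.

*Lowering an ordinal.* Fix $\alpha<\varepsilon_0$ and a tree with ordinal $\alpha$, of height $e$ say. We use counters $\mathit{fuel}$ and $\mathit{spent}$, and registers $R_0,\dots,R_e$ and $T$. Between calls, their cursors are at depth $1$, the cursor of $R_k$ has height at most $k$, and the cursor of $T$ is a leaf. The depth bound $\max(e+1,2)$ suffices.

The routine $\mathrm{Lower}_k$ is as follows. For $k=0$ it always returns at step 1.

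1. Execute next $R_k$. On the else branch, execute new $R_k$ and return *empty*.
2. Execute $\mathrm{Copy}_{k-1}(R_{k-1};\,)$; new $R_{k-1}$; $\mathrm{Copy}_{k-1}(R_k;R_{k-1})$.
3. Call $\mathrm{Lower}_{k-1}$. If it returns *empty*, return *done*.
4. Repeat the following, with the option of leaving the loop before each iteration. Execute dec $\mathit{fuel}$, leaving the loop on the else branch. Then execute

   > inc $\mathit{spent}$; new $R_k$; $\mathrm{Copy}_{k-1}(R_{k-1};R_k,T)$; up $R_k$; new $R_{k-1}$; $\mathrm{Copy}_{k-1}(T;R_{k-1})$; new $T$.
5. Move $\mathit{spent}$ into $\mathit{fuel}$ and return *done*.

**Lemma 5.2.**

1. Every execution of $\mathrm{Lower}_k$ terminates. If it returns *done*, then $o(R_k)$ has strictly decreased.
2. If $o(R_k)=0$, the execution is exact and returns *empty*.
3. Suppose $o(R_k)=\beta>0$, $\mathit{fuel}\ge n+1$ and $\mathit{spent}=0$. Then some exact execution returns *done* with $o(R_k)=\beta[n]$ and both counters unchanged.

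*Proof.* Clause (2) is immediate from step 1. We prove (1) and (3) by induction on $k$; the case $k=0$ follows from (2).

For (1), the copies and the recursive call terminate, and each iteration of step 4 decreases $\mathit{fuel}$. Suppose step 1 selects a child with ordinal $\delta$. Step 2 removes this child from $R_k$ and leaves $o(R_{k-1})\le\delta$. If step 4 is reached, then $o(R_{k-1})<\delta$ by induction. An iteration of step 4 adds one child to $R_k$, of ordinal at most $o(R_{k-1})$, and does not increase $o(R_{k-1})$. So a summand $\omega^\delta$ of $o(R_k)$ is replaced by finitely many smaller powers of $\omega$, possibly none.

For (3), write $\beta=\gamma+\omega^\delta$ with $\delta$ the least exponent. Select a child with ordinal $\delta$, and perform all copies exactly. If $\delta=0$, step 3 returns with $o(R_k)=\gamma$. Otherwise, by induction, step 3 can leave $o(R_{k-1})=\delta[n]$. Perform $n+1$ iterations of step 4 if $\delta$ is a successor, and one iteration if it is a limit. The result is $\beta[n]$, and an exact execution of step 5 restores the counters. ∎

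The routine $\mathrm{Grow}_\alpha$ first clears $\mathit{spent}$ and empties $R_e$, using $\mathrm{Copy}_e(R_e;\,)$ and new $R_e$. It builds the tree for $\alpha$ in $R_e$ by a fixed sequence of new and up instructions. It then calls $\mathrm{Lower}_e$ until the answer is *empty*. After each answer *done*, it may increment $\mathit{fuel}$ once.

**Lemma 5.3.** Every execution of $\mathrm{Grow}_\alpha$ terminates. If initially $\mathit{fuel}=n+1$, some exact execution ends with $\mathit{fuel}=H_\alpha(n)+1$.

*Proof.* Termination follows from Lemma 5.2(1).

For the second claim, suppose $o(R_e)=\beta>0$ and $\mathit{fuel}=p+1$. By Lemma 5.2(3) we can pass exactly to $\beta[p]$. We then increment $\mathit{fuel}$ precisely when $\beta$ is a successor. By the definition of the Hardy functions, this preserves $H_{o(R_e)}(\mathit{fuel}-1)$. That quantity is $H_\alpha(n)$ at the start and $\mathit{fuel}-1$ at the end. ∎

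### 5.2. Bounding the verifications

*Proof of Theorem 5.1(2).* In the proof of Theorem 4.2, choose $V_1$ so that PA proves it total. Let $V_2$ decide $N_L$ by testing all words of the given length; PA proves it total too.

Let $t(n)$ be the maximum of the running time of $V_2$ on $n$ and the running times of $V_1$ on codes of words of length $n$. This function is provably total. By Theorem 2.2, there are $\alpha$ and $c$ with $t(n)\le H_\alpha(n)+c$ for all $n$.

We change the machine in two places.

- Prepare also clears $\mathit{fuel}$, and its last move becomes "move $\mathit{len}$ into $\mathit{aux},\mathit{arg},\mathit{fuel}$". It then increments $\mathit{fuel}$, calls $\mathrm{Grow}_\alpha$, and increments $\mathit{fuel}$ a further $c$ times.
- Before each instruction of $V$, Try $V$ executes dec $\mathit{fuel}$, and goes to *retry* on the else branch.

The repair states of the new registers go to *retry*.

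The invariant $(*)$ and the proof of soundness are unchanged. By Lemma 5.3, an exact execution of Prepare with $\mathit{len}+\mathit{aux}=n$ can supply at least $t(n)$ units of fuel. The exact runs used for completeness and resilience therefore still exist.

Every execution of Prepare terminates by Lemma 5.3, and every execution of Try terminates because it consumes fuel. An infinite run must therefore pass through *read* or *retry* infinitely often, and so performs infinitely many visible actions. Hence the machine is divergence-free, and Theorem 3.3 applies. ∎

**Corollary 5.4.**

1. A language over one letter is generated by a termination-preserving, divergence-free process if and only if it is provably recursive.
2. A language over $\Sigma$ is provably recursive if and only if it is the intersection of the languages of two such processes.

In particular, some resilient, divergence-free process generates a language that is not context-sensitive.

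*Proof.* Repeat the proof of Corollary 4.3, using Theorem 5.1. The machines given there for finite languages are divergence-free, and provably recursive languages are closed under union and intersection.

For the last claim, let $\mathcal G_0,\mathcal G_1,\dots$ be a standard enumeration of the context-sensitive grammars. The language $\{a^n\mid a^n\notin L(\mathcal G_n)\}$ is primitive recursive and not context-sensitive. It is therefore infinite, hence ample, and Theorem 5.1(2) applies. ∎

## 6. Conclusions and future work

We have shown that the wrong guesses of CCS$_!$ can be made reparable, and that termination-preserving processes are not confined to the context-sensitive languages. The table summarises the results.

| Processes | One-letter languages | Intersections of two languages | All context-sensitive? |
|---|---|---|---|
| termination-preserving | recursively enumerable | recursively enumerable | no |
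| also divergence-free | provably recursive in PA | provably recursive in PA | no |

For alphabets with several letters we have not characterised the languages of single processes. Ampleness is sufficient but not necessary. It cannot simply be dropped, since some context-free languages are not generated [ADNV07]. It would be interesting to determine exactly which information about past actions, beyond their number, a resilient process can keep recoverable.

Our construction also uses deeper nesting of restrictions for larger ordinals. The precise relation between nesting depth and the ordinals below $\varepsilon_0$ remains to be worked out.

## Appendix A. The proof of operational correspondence

We prove Lemma 3.2. We work up to the commutative monoid laws for parallel composition, renaming of bound names, and scope extension. All of these preserve strong bisimilarity. We may thus move all active restrictions to the top and give each node $t$ its own names $m_t,u_t,v_t,w_t,z_t$. We write $K_t,G_t,S_t,D_t$ for the processes of Section 3.2, instantiated with the names of $t$ and of its parent.

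### A.1. Representations

Some names are *retired* during a run. A lock $b$ is retired once it has been taken. When a node $t$ is discarded, we retire $m_t,w_t,z_t$ and all names of its proper descendants in the current tree. A component is *inert* if it is an input, possibly replicated, on a retired name. The analysis below lists every active output, and none is on a retired name. Hence inert components never move.

A *token* for $X$ is a component $h.\bar r_X$; it has weight $1$. A *drain* for $X$ is a process

$$!v.(\bar u\,|\,h.\bar r_X)\;\Big|\;\prod_{l=1}^k u.\bar v.I_l\;\Big|\;A.$$

Here the $I_l$ are inert, and $u,v$ occur elsewhere only inside inert components. Either $A=\bar u$, and the drain has weight $k$, or $A=\bar v.I$ with $I$ inert, and it has weight $k+1$.

A drain makes finitely many silent steps. It can move as long as its weight is positive, and each unit of weight that it loses becomes a token.

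A process *represents* a configuration with state $q$ if it is the restriction, on all names outside $\Sigma$, of the parallel composition of:

- $\bar q$ and $C$;
- $K_t$ for every node $t$ of every register;
- $G_t$ for every cursor $t$;
- $S_t$ for every node $t$ that is not on the path from the root to the cursor, endpoints included;
- for each $X$, tokens and drains of total weight $j_X$;
- inert components.

Clearly $[\![M]\!]$ represents the initial configuration.

Steps of drains preserve representation. They do not interfere with other steps, except that they make tokens available. Only finitely many of them can occur during the simulation of one machine step, since that simulation creates at most one new drain. We leave them implicit below.

### A.2. The cases

Outside the drains, the only active output is $\bar q$. We follow its possible continuations.

*The audit state.* Only tokens can receive $\bar h$. If all debts are $0$, there is no token and every drain has weight $0$, so the process is stable. This proves clause (2).

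Otherwise a token is present or is produced by a drain, and a maximal run cannot end before $\bar h$ is received. Reception by a token for $X$ yields $\bar r_X$ and lowers the weight for $X$ by one. This is possible exactly for those $X$ with $j_X>0$.

*Visible and branching instructions.* Only $C$ can receive $\bar q$. The result is $a.\overline{q'}$, which then performs $a$, or one of $\overline{q'}$ and $\overline{q''}$.

*Instructions on a register $X$.* Let $t$ be the cursor of $X$. The only active inputs on names of $Q_X$ are the branches of $G_t$. So $\bar q$ selects its branch, which takes the lock. Each of the following outputs on $Q_X$ has exactly one receiver, another branch of $G_t$, which becomes inert. Thus $G_t$ is consumed and the body of the instruction is reached.

- **new.** The body creates the names of a child $s$, together with $K_s$, $G_s$ and $\overline{q'}$. This represents the successor configuration.

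- **up.** Let $p$ be the parent of $t$. The body leaves $S_t$. Its output on $m_p$ has the unique receiver $!m_p.G_p$, and this communication produces $G_p$ and $\overline{q'}$.

- **next.** The output on $u_t$ can be received by $S_s$, for any child $s$ of $t$, or by the component $u_t.\bar z_t$ of $K_t$. There is no other receiver.

  In the first case, the child outputs on $v_t$. This selects the first branch of the binary choice, and the other branch becomes inert. Three communications follow, on $w_t$, $m_s$ and $w_t$, each with a unique sender and receiver. They produce $G_s$ and $\overline{q'}$. The component $S_s$ has been consumed and $K_t$ is intact, so the cursor has moved to $s$.

  In the second case, the output on $z_t$ selects the second branch, and the first branch becomes inert. Only then does $D_t$ become active. Together with the processes $S_s$ of the children of $t$, it forms a drain whose weight is the number of those children. All other remaining components of $t$ and its descendants are inert. A communication on $m_p$, with $p$ the parent of $t$, produces $G_p$ and $\overline{q''}$. This represents the result of discarding $t$.

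In every non-final case, the thread cannot block, and after finitely many steps it reaches a representation of a successor configuration. Every successor can be obtained in this way. This proves clauses (1) and (3). ∎

## Appendix B. The proof of the upper bound

We prove Theorem 5.1(1). The ordering below is essentially the one used in [BGZ09] to decide the existence of infinite computations.

Fix $P$. In this appendix restrictions are neither renamed nor moved, and processes are taken up to the commutative monoid laws for parallel composition. Let $\mathcal S$ be the finite set of subterms of $P$ of the form $\mu.Q$ or $!Q$. Let $N$ be the set of names restricted in $P$. Let $d$ be the nesting depth of restrictions in $P$, counting those under prefixes and replications.

Let $\mathcal T_0$ be the set of finite multisets over $\mathcal S$, and let $\mathcal T_{i+1}$ be the set of finite multisets over

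$$\mathcal S\;\cup\;\{(\nu a)R\mid a\in N,\ R\in\mathcal T_i\}.$$

We read multisets as parallel compositions. A transition creates no new prefixed or replicated subterm, and does not increase the nesting depth of restrictions. Hence every process reachable from $P$ belongs to $\mathcal T_d$.

Define $R\preceq R'$ if there is an injection from the components of $R$ to those of $R'$ that sends each element of $\mathcal S$ to an equal element, and each $(\nu a)U$ to some $(\nu a)U'$ with $U\preceq U'$. This relation is decidable. It is a well-quasi-order on $\mathcal T_d$, by $d+1$ applications of Higman's lemma.

**Lemma B.1.** If $R\preceq R'$ and $R\xrightarrow{\mu}U$, then $R'\xrightarrow{\mu}U'$ for some $U'$ with $U\preceq U'$.

*Proof.* We use induction on the nesting depth. The transition comes from one component of $R$, or from two communicating components. Their images in $R'$ can perform the same actions. For components in $\mathcal S$ the residuals are equal. For restricted components they are related by the induction hypothesis. The injection is unchanged on all other components. ∎

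Call a run $R_0\xrightarrow{\tau}\cdots\xrightarrow{\tau}R_k$ *bad* if there are no $i<j$ with $R_i\preceq R_j$. The bad runs from $R$ form a finitely branching tree without infinite branches. By König's lemma this tree is finite, so exhaustive search computes the set $B(R)$ of their endpoints.

On input $\mu_1\cdots\mu_n$, consider the algorithm that computes

$$Z_0=B(P),\qquad Z_i=\bigcup\{B(R')\mid R\in Z_{i-1},\ R\xrightarrow{\mu_i}R'\},$$

and accepts if $Z_n$ contains a stable process.

Its termination proof uses König's lemma, a fixed number of applications of Higman's lemma, and arithmetical induction. By Theorem 2.3, this proof can be carried out in $\mathsf{ACA}_0$. Termination on all inputs is an arithmetical sentence, so it is provable in PA.

It remains to show that the algorithm decides $L(P)$ when $P$ is divergence-free. Suppose a silent run from a reachable process had $R_i\preceq R_j$ with $i<j$. By Lemma B.1, the steps from $R_i$ to $R_j$ could be repeated forever, which is impossible. Hence every such run is bad, and $B(R)$ is the set of all silent derivatives of $R$. Therefore $Z_n$ is the set of all $Q$ with $P\overset{\mu_1\cdots\mu_n}{\Longrightarrow}Q$, and the algorithm accepts exactly the words of $L(P)$. ∎
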